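# Degrees of torsion points on abelian varieties with quaternionic multiplication

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $B$ be a totally indefinite quaternion algebra over a totally real field $F$. Assume that $B$ ramifies at all primes above some rational prime $q$ that splits completely in $F$. We show that a torsion point of order $N$ prime to $q$, on an abelian variety with multiplication by $B$, forces the degree of the ground field to be divisible by the order of $q$ modulo $N$, up to a factor depending only on $q$. It follows that only polynomially many torsion primes occur in degree at most $n$, uniformly in the dimension. For powers of a fixed prime, and under GRH for almost all primes, the resulting bound is linear in the degree, which is optimal.

## 1. Introduction

In 1977 Mazur [Ma] determined the torsion groups of elliptic curves over $\mathbb Q$. After work of Kamienny, Merel [Me] bounded the torsion over all number fields of a given degree $n$. Oesterlé's bound for a torsion prime is $(3^{n/2}+1)^2$, while complex multiplication produces torsion primes of size proportional to $n$. The truth is expected to be close to the latter; see Clark–Pollack [CP] and Derickx–Stoll [DS].

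Abelian varieties with quaternionic multiplication (QM) have potentially good reduction everywhere, so reduction at one prime bounds their torsion. This goes back to Jordan [Jo] for surfaces. Clark–Xarles [CX] gave general local bounds, and Matsuda [Mt] treated QM over every totally real field. These bounds are exponential in $n$, and in dimension greater than two they leave exponentially many candidate primes. A proof of Vojta's conjecture has recently been announced (see [Tu, §1.4]). We do not use it, and we know of no dependence on $n$ that has been drawn from it for higher-dimensional abelian varieties.

This paper studies the dependence on $n$. Let $F$ be totally real of degree $d$, and let $B$ be a totally indefinite division quaternion algebra over $F$. Put
$$Q(B)=\{q\text{ prime}: q\text{ splits completely in }F,\text{ and }B\text{ ramifies at every prime above }q\}.$$
If $F=\mathbb Q$, then $\#Q(B)\ge 2$ for every $B$. Over every $F$ there are algebras with $Q(B)$ arbitrarily large, and their Shimura varieties have dimension $d$. For a prime $q$ put $w_q=12(q^2-1)$.

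**Theorem 1.1.** *Let $q\in Q(B)$, and let $A$ be a QM-abelian variety over a number field of degree $n$. If $A$ has a rational point of order $N$ prime to $q$, then*
$$q^{\,w_qn}\equiv 1\pmod N .$$

Now fix a set $Q$ of $r\ge1$ primes. Let $S_Q(n)$ be the set of prime orders of rational points on QM-abelian varieties over number fields of degree at most $n$. Here $(F,B)$ ranges over **all** pairs with $Q\subseteq Q(B)$, so the dimension is not bounded. Let $\delta_Q(p)$ be the least $n$ with $p\in S_Q(n)$.

**Theorem 1.2.** *There is an effective constant $C$, depending only on $Q$, such that for all $n\ge1$*
$$\sum_{p\in S_Q(n)}\log p\le C\,n^{1+1/r}\qquad\text{and}\qquad \max_{p\in S_Q(n)}\log p\le C\,n^{1/r}.$$
*For large $n$ the sum is at least a positive multiple of $n$.*

**Theorem 1.3.** *Let $\omega(p)$ be any function tending to infinity.*

1. *We have $\delta_Q(p)\ge p^{r/(r+1)}/\omega(p)$ for all primes $p$ outside a set of density zero.*
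2. *Under GRH, $\delta_Q(p)\ge p/\omega(p)$ for all primes $p$ outside a set of density zero.*
3. *We have $\delta_Q(p)\ll_Q p$ for a set of primes of positive density.*

In Section 4 we also prove a linear bound for powers of a fixed prime and, when $r\ge2$, a subexponential bound for the whole torsion group.

These results fall short of a polynomial bound for every prime and every $B$. They say nothing when $Q(B)$ is empty. At the sparse set of primes modulo which $Q$ generates a very small group, only the second inequality of Theorem 1.2 is available.

The proofs are short, and their ingredients are known. Supersingularity at a ramified prime is classical for $F=\mathbb Q$, where it underlies the Čerednik–Drinfeld uniformization. The counting argument in Theorem 1.2 is due to Matthews [Mh]. The observation made here is that a prime of $Q(B)$ gives a divisibility condition on every residue degree, and that these conditions pass to the global degree.

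Section 2 treats finite fields, Section 3 local fields, and Section 4 number fields. Section 5 proves the optimality statements by means of CM points.

*Notation.* We write $O_B$ for a maximal order of $B$. A QM-abelian variety over a field $k$ is an abelian variety $A/k$ of dimension $2d$ with a unital homomorphism $O_B\to\operatorname{End}_kA$. No polarization is needed.

We use the following standard fact. If a number field $L$ embeds unitally in $\operatorname{End}^0A$, then the characteristic polynomial of each of its elements is rational. Hence all embeddings of $L$ occur with the same multiplicity in $V_\ell A$ for $\ell\neq\operatorname{char}k$. In positive characteristic the same holds for the rational Dieudonné module.

## 2. QM-abelian varieties over finite fields

Let $A$ be a QM-abelian variety over $\mathbb F_{q^f}$, and let $\pi$ be its Frobenius endomorphism.

**Lemma 2.1.** *Either $\pi^2=q^f$, or $F[\pi]$ is a totally imaginary quadratic extension of $F$ in which the conjugate of $\pi$ is $q^f/\pi$.*

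*Proof.* Let $\ell\ne q$. The module $V_\ell A$ is free of rank four over $F\otimes\mathbb Q_\ell$, hence free of rank one over $B\otimes\mathbb Q_\ell$. The algebra $F[\pi]$ is commutative and semisimple, and it commutes with $B$. So $F[\pi]\otimes\mathbb Q_\ell$ embeds in $B^{\mathrm{opp}}\otimes\mathbb Q_\ell$, and $F[\pi]$ has degree at most two over $F$.

By Weil's theorem, every complex value of $\pi$ has absolute value $q^{f/2}$. If $F[\pi]$ is $F$, or $F\times F$, or a field with a real place, this gives $\pi^2=q^f$. Otherwise $F[\pi]$ is a totally imaginary quadratic extension. Its nontrivial automorphism is complex conjugation, which sends $\pi$ to $q^f/\pi$. ∎

**Proposition 2.2.** *If $q\in Q(B)$, then $\pi^{2w_q}=q^{fw_q}$ in $\operatorname{End}A$.*

*Proof.* By Lemma 2.1 we may assume that $L=F[\pi]$ is a totally imaginary quadratic extension of $F$.

Let $\mathbb D$ be the isocrystal of $A$ over $\overline{\mathbb F}_q$. Since $q$ splits completely in $F$, we have $\mathbb D=\bigoplus_{\mathfrak q\mid q}\mathbb D_{\mathfrak q}$. Each summand has rank four. It carries an action of $B_{\mathfrak q}$, the division quaternion algebra over $F_{\mathfrak q}=\mathbb Q_q$.

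The eigenvalues of $\pi$ on $\mathbb D_{\mathfrak q}$ are its two images $\alpha$ and $q^f/\alpha$ in $\overline{\mathbb Q}_q$ under the embeddings of $L$ above $\mathfrak q$. Each occurs twice. So the slopes of $\mathbb D_{\mathfrak q}$ are $\lambda,\lambda,1-\lambda,1-\lambda$, where $\lambda=v_q(\alpha)/f$.

Suppose that $\lambda\neq1/2$. The part of slope $\lambda$ then has rank two, so $2\lambda\in\mathbb Z$ and hence $\lambda\in\{0,1\}$. By the Dieudonné–Manin classification, the endomorphism algebra of that part is $M_2(\mathbb Q_q)$. But the part is stable under $B_{\mathfrak q}$, and there is no unital homomorphism $B_{\mathfrak q}\to M_2(\mathbb Q_q)$. Therefore $\lambda=1/2$ for every $\mathfrak q$.

It follows that $\zeta=\pi^2/q^f$ is a unit at all places above $q$. It is also a unit at the other finite places, because $\pi$ divides $q^f$. All its complex absolute values are one. By Kronecker's theorem $\zeta$ is a root of unity.

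Finally, $L$ embeds in an extension of $\mathbb Q_q$ of degree at most two. In such a field a root of unity of order prime to $q$ has order dividing $q^2-1$. A root of unity of $q$-power order has order at most four. Thus $\zeta^{w_q}=1$. ∎

## 3. Torsion points over local fields

**Lemma 3.1.** *A QM-abelian variety $A$ over a finite extension $k$ of $\mathbb Q_q$ acquires good reduction over a totally ramified extension of $k$.*

*Proof.* Consider the toric part of the semistable reduction of $A$. Its rational character group is a module over a division algebra of dimension $4d$ over $\mathbb Q$, and it has dimension at most $2d$. It therefore vanishes, and $A$ has potentially good reduction.

Let $\ell\neq q$, and let $I'$ be the kernel of the action of the inertia group $I_k$ on $T_\ell A$. It is open in $I_k$ and normal in $G_k$. The closed subgroup generated by $I'$ and a Frobenius lift is open in $G_k$, meets $I_k$ in $I'$, and surjects onto $G_k/I_k$. Its fixed field is totally ramified over $k$. By the criterion of Néron–Ogg–Shafarevich [ST], $A$ has good reduction over that field. ∎

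**Theorem 3.2.** *Let $q\in Q(B)$, and let $k/\mathbb Q_q$ be finite with residue degree $f$. If a QM-abelian variety over $k$ has a rational point of order $N$ prime to $q$, then $q^{w_qf}\equiv1\pmod N$.*

*Proof.* By Lemma 3.1 we may assume good reduction without changing $f$. The point reduces to a point of the same order over $\mathbb F_{q^f}$. This point is fixed by $\pi$, hence by $\pi^{2w_q}=q^{fw_q}$. ∎

## 4. Torsion points over global fields

*Proof of Theorem 1.1.* Let $k$ be the ground field. Theorem 3.2 gives $q^{w_qf_v}\equiv1\pmod N$ for every place $v\mid q$ of $k$. The assertion follows from $n=\sum_{v\mid q}e_vf_v$. ∎

Let $\mathfrak p$ be a prime of $F$ above $p$, prime to the discriminants of $F$ and $B$. Let $M_1^B(\mathfrak p)$ be the Shimura variety over $\mathbb Q$ of level $\Gamma_1(\mathfrak p)$ considered in [Mt]. When $N(\mathfrak p)\ge4^d$ it is a fine moduli space, and a $k$-point gives a QM-abelian variety over $k$ with a rational point of order $p$ [Mt, §§4–5]. Theorem 1.1 therefore has the following consequence.

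**Corollary 4.1.** *Assume that $q\in Q(B)$ and $N(\mathfrak p)\ge4^d$. Let $s$ be the order of $q$ modulo $p$. Then the degree of every zero-cycle on $M_1^B(\mathfrak p)$ is divisible by $s/\gcd(s,w_q)$. In particular, if $q$ is a primitive root modulo $p$, there is no point of degree less than $(p-1)/w_q$.*

*Proof of the upper bounds in Theorem 1.2.* Write $Q=\{q_1,\dots,q_r\}$ and put
$$w=\operatorname{lcm}_i w_{q_i},\qquad \Pi=\prod_i q_i,\qquad m=\lfloor (wn)^{1/r}\rfloor .$$

Let $p\in S_Q(n)\setminus Q$ occur in degree $n'\le n$. By Theorem 1.1, the subgroup of $\mathbb F_p^\times$ generated by $Q$ is killed by $wn'$. It is cyclic, so its order is at most $wn<(m+1)^r$. Hence two of the products $\prod q_i^{b_i}$ with $0\le b_i\le m$ are congruent modulo $p$.

So there is a nonzero $a\in\mathbb Z^r\cap[-m,m]^r$ such that $p$ divides
$$R_a=\prod_{a_i>0}q_i^{a_i}-\prod_{a_i<0}q_i^{-a_i}.$$
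By unique factorization $R_a\neq0$, and clearly $|R_a|\le\Pi^m$. Including the primes of $Q$, we obtain
$$\max_{p\in S_Q(n)}\log p\le m\log\Pi,\qquad \sum_{p\in S_Q(n)}\log p\le\bigl(1+m(2m+1)^r\bigr)\log\Pi .$$
These are the required bounds. ∎

*Proof of Theorem 1.3 (1) and (2).* At most $n$ primes are smaller than $n$, and every other prime contributes at least $\log n$ to the sum in Theorem 1.2. Hence
$$\#S_Q(n)\ll_Q \frac{n^{1+1/r}}{\log n}\qquad(n\ge2).$$

Fix $\eta>0$. Apart from finitely many, the primes $p\le x$ violating (1) belong to $S_Q(\lfloor\eta x^{r/(r+1)}\rfloor)$. For large $x$ their number is therefore $O_Q(\eta^{1+1/r}x/\log x)$. Letting $\eta\to0$ proves (1).

For (2), fix $q\in Q$. By Theorem 1.1, $w_q\delta_Q(p)$ is at least the order of $q$ modulo $p$, for every $p\ne q$. Erdős–Murty [EM] proved under GRH that, for any function $\omega'$ tending to infinity, this order is at least $p/\omega'(p)$ outside a set of primes of density zero. Take $\omega'=\omega/w_q$. ∎

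**Theorem 4.2.** *Let $A$ be a QM-abelian variety over a number field $k$ of degree $n$.*

1. *Let $q\in Q(B)$, and let $p\neq q$ be a prime. If $A(k)$ has a point of order $p^a$, then $p^a$ divides $n\,(q^{w_q(p-1)}-1)$. In particular $p^a\ll_{p,q}n$.*
2. *If $\#Q(B)\ge2$, then $\#A(k)_{\mathrm{tors}}\ll_{B,\varepsilon}e^{\varepsilon n}$ for every $\varepsilon>0$.*

*Proof.* (1) Put $u=q^{w_q(p-1)}$. Then $u\equiv1\pmod p$, and $u\equiv1\pmod 4$ if $p=2$. Thus $v_p(u^n-1)=v_p(u-1)+v_p(n)$. By Theorem 1.1 the left side is at least $a$.

(2) Choose distinct $q,q'\in Q(B)$ and put $w=w_qw_{q'}$. Let $N$ be the exponent of $A(k)_{\mathrm{tors}}$. By (1), its $q$-part and its $q'$-part are each $O_B(n)$. By Theorem 1.1, its remaining part divides $\gcd(q^{wn}-1,\,q'^{\,wn}-1)$.

Bugeaud–Corvaja–Zannier [BCZ] proved that $\gcd(a^n-1,b^n-1)\ll_{a,b,\varepsilon}e^{\varepsilon n}$ for multiplicatively independent integers $a,b\ge2$. So $N\ll_{B,\varepsilon}e^{\varepsilon n}$ for every $\varepsilon>0$. Since $\#A(k)_{\mathrm{tors}}\le N^{4d}$, the assertion follows. ∎

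The constant in (2) is ineffective, because [BCZ] uses the subspace theorem.

## 5. CM points and optimality

**Proposition 5.1.** *For every $B$ there are a constant $c$ and a set $\mathcal P$ of primes of positive density with the following property. For all $p\in\mathcal P$ and $a\ge1$, some QM-abelian variety has a rational point of order $p^a$ over a number field of degree at most $c\,p^{a}$.*

*Proof.* By weak approximation there is a totally imaginary quadratic extension $L/F$ in which no ramified prime of $B$ splits. Then $L$ splits $B$, so $B\subset M_2(L)$.

Let $A_0$ be an abelian variety of dimension $d$ with complex multiplication by $O_L$. Take $A_0$ and its endomorphisms to be defined over a number field $k_0$. An order of $B$ acts on $A_0^2$. Hence $A_0^2$ is $k_0$-isogenous to an abelian variety $A$ on which $O_B$ acts.

Let $\mathcal P$ consist of the primes that split completely in $L$ and do not divide the degree of a fixed such isogeny. For $p\in\mathcal P$ and a prime $\mathfrak P\mid p$ of $L$, the group $A_0[\mathfrak P^a]$ is cyclic of order $p^a$ and stable under $G_{k_0}$. A generator is therefore defined over an extension of $k_0$ of degree at most $\varphi(p^a)$. Its image in $A$ has order $p^a$. Take $c=[k_0:\mathbb Q]$. ∎

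*End of the proofs of Theorems 1.2 and 1.3.* Choose an indefinite division quaternion algebra over $\mathbb Q$ that ramifies at every prime of $Q$, and apply Proposition 5.1 to it. We get $\delta_Q(p)\le cp$ for $p\in\mathcal P$, which is Theorem 1.3 (3). Moreover $S_Q(n)$ contains every $p\in\mathcal P$ with $p\le n/c$. The prime ideal theorem then gives $\sum_{p\in S_Q(n)}\log p\gg_Q n$ for large $n$. ∎

Proposition 5.1 also shows that, for each $B$, the linear growth in Theorem 4.2 (1) is attained for every $p\in\mathcal P$.
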